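\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
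\newcommand{\fq}{\mathfrak{q}}
\newcommand{\defn}[1]{\textit{#1}}

\begin{document}

\title[An effective equivariant Nullstellensatz]{An effective Nullstellensatz for \\ infinite dimensional supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be the infinite general linear, orthosymplectic, periplectic, or isomeric Lie superalgebra, and let $\fa$ be a $\fg$-ideal of a commutative algebra that is an algebraic representation of $\fg$. Laudone and Snowden showed that a finitely generated $\fg$-ideal $\fb$ inside the ordinary radical of $\fa$ has a power inside $\fa$. For finitely generated algebras, we show that the exponent is bounded by a polynomial in the degree $D$ of the generators of $\fb$. More precisely, $\fb^{Nn+D^N} \subset \fa^n$ for all $n$, where $N$ is independent of $\fb$, and can be chosen uniformly for all $\fa$ generated in a given degree. We also show that every equivariant prime of a finitely generated $\GL$-algebra is the kernel of a map to a polynomial superalgebra over a field.
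\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix a field $k$ of characteristic~0, and let $\fg$ be one of the Lie superalgebras
\begin{equation} \label{eq:lie}
\gl_{\infty|\infty}, \quad \mathfrak{osp}_{\infty|\infty}, \quad \mathfrak{pe}_{\infty}, \quad \fq_{\infty}.
\end{equation}
Let $A$ be a commutative algebra in the category $\Rep^{\rm alg}(\fg)$ of algebraic representations. A $\fg$-ideal $\fa$ of $A$ has two radicals: the ordinary radical $\rad(\fa)$, and the equivariant radical $\rad_{\fg}(\fa)$, which is the sum of the $\fg$-ideals having a power in $\fa$. The main theorem of Laudone and Snowden \cite[Theorem~1.2]{LS}, which extends work of Snowden \cite{Sn1} on polynomial representations, compares the two. It amounts to the following statements:
\begin{itemize}
\item[(A)] If $\fb \subset \rad(\fa)$ is a finitely generated $\fg$-ideal then $\fb^m \subset \fa$ for some $m$.
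\item[(B)] The ideal $\rad_{\fg}(\fa)$ is $\fg$-prime exactly when $\rad(\fa)$ is prime.
\end{itemize}
Here and below, an equivariant ideal, module, or algebra is \defn{finitely generated} if it is generated by a subrepresentation of finite length.

Statement (A) is a Nullstellensatz, and so it raises the usual question:

\begin{problem}
Suppose that $A$ is finitely generated. How large must $m$ be in (A)?
\end{problem}

In a noetherian ring, one exponent serves for all $\fb$. However, noetherianity of finitely generated algebras is open in this setting, already for polynomial representations (see \cite[\S 5]{CDS}). The classical effective Nullstellensatz \cite{Ko} does not answer the question either: its exponent depends on the number of variables, and here both $A$ and $\fb$ usually need infinitely many ordinary generators.

\subsection{The main theorem}

Suppose that $A$ is generated by a finite length subrepresentation $X$, and put $A_{\le D}=(k+X)^D$. We say that a $\fg$-ideal $\fb$ is \defn{generated in $X$-degree $\le D$} if $\fb \cap A_{\le D}$ generates it.

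\begin{theorem} \label{mainthm}
Let $\fg$ be one of the Lie superalgebras \eqref{eq:lie}, let $A$ and $X$ be as above, and let $\fa$ be any $\fg$-ideal of $A$.
\begin{enumerate}
\item There is an integer $N$ such that
\begin{displaymath}
\fb^{Nn+D^N} \subset \fa^n
\end{displaymath}
for all $n \ge 1$, all $D \ge 2$, and all $\fg$-ideals $\fb \subset \rad(\fa)$ generated in $X$-degree $\le D$.
\item If $\fa$ is generated in $X$-degree $\le d$ then $N$ can be chosen to depend only on $A$, $X$, and~$d$.
\end{enumerate}
\end{theorem}

The principal case is $n=1$: the exponent in (A) grows at most polynomially with the degree of $\fb$. There is no restriction on the representation $X$, and in (a) the ideal $\fa$ need not be finitely generated.

The conclusion is an inclusion of subobjects, so it can be transported along tensor equivalences. Recall that a \defn{$\GL$-algebra} is an ordinary commutative algebra in the category of polynomial representations of $\GL_{\infty}$.

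\begin{corollary}
Let $\fa$ be a $\GL$-ideal of a $\GL$-algebra generated by a finite length representation $X$. There is an $N$ such that $\fb^{D^N} \subset \fa$ for all $D \ge 2$ and all $\GL$-ideals $\fb \subset \rad_{\GL}(\fa)$ generated in $X$-degree $\le D$.
\end{corollary}

For example, fix $e$ and $r$, and consider the closure of the set of forms of degree $e$ and strength $\le r$. By \cite{Sn1}, its ideal is the $\GL$-radical of the ideal $\fa$ generated by its equations of degree $\le d$, for some $d$. The corollary says that any product of $D^N$ equations of degree $\le D$ lies in $\fa$, whatever the number of variables.

\subsection{Equivariant primes}

The proof also sharpens (B) for polynomial representations of $\gl=\gl_{\infty|\infty}$. Call such a representation \defn{pure} if it has finite length and its degree~0 part vanishes.

\begin{theorem} \label{primethm}
Let $A$ be a commutative algebra in $\Rep^{\rm pol}(\gl)$ generated by a finite length subrepresentation $X$. The $\gl$-primes of $A$ are exactly the kernels of the equivariant homomorphisms $A \to L \otimes \Sym(E)$, where $L/k$ is a field extension and $E$ is pure. Given $d$, a single $E$ suffices for all $\gl$-primes that are minimal over an ideal generated in $X$-degree $\le d$.
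\end{theorem}

For $\GL$-stable ordinary primes of a $\GL$-algebra, the existence of such a homomorphism is the unirationality theorem of \cite{BDES}. Theorem~\ref{primethm} also covers the equivariant primes that are not ordinary primes.

\subsection{Relation to previous work}

No exponent is given in \cite{LS}. Snowden observed in \cite[\S 3]{Sn1} that his proof for polynomial representations is effective, once one knows nilpotence exponents for individual elements. We recall this as Proposition~\ref{prop:NH}. The recursion there squares the bound each time the degree goes up by one, so applying it to the generators of $\fb$ gives nothing better than a bound doubly exponential in $D$. We apply it only to finitely many representations that do not depend on $\fb$. Our proofs use (A) and the noetherianity of the equivariant spectrum, both from \cite{LS}; the latter rests on Draisma's theorem \cite{Dr}.

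The plan is to build a retraction onto the zero locus of $\fa$ over a smooth open set, and to treat the complement by induction. It is modeled on Greenberg's approximation theorem \cite{Gr}. The smooth open set comes from a generic freeness theorem. For reduced or integral $\GL$-algebras, results of this kind appear in \cite{BDES,Sn2}, and smooth loci are studied in \cite{CDD,CDS}. Our algebras have nilpotents, and we need the open set to be defined by a $\gl$-stable ideal, so additional arguments are required.

\subsection{What remains open}

The best possible statement would be that $\rad_{\fg}(\fa)^N \subset \fa$ for some $N$, with no dependence on $D$. This would follow from noetherianity (compare \cite[\S 8.5]{SS1}). We neither prove nor disprove it. Also, our constant $N$ comes from a noetherian induction, and we give no explicit value for it.

\subsection{Outline}

In \S \ref{s:poly}, we collect facts about polynomial representations. In \S \ref{s:free}, we prove generic freeness, and in \S \ref{s:retract} we construct the retractions and derive a local estimate. In \S \ref{s:global}, we treat polynomial representations and prove Theorem~\ref{primethm}. Finally, in \S \ref{s:alg}, we prove Theorem~\ref{mainthm}.

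\section{Polynomial representations} \label{s:poly}

\subsection{Basic definitions}

All subspaces and ideals are $\mathbf{Z}/2$-graded, and commutativity is meant in the super sense. Let $\bV=k^{\infty|\infty}$ be the standard representation of $\gl$. A \defn{polynomial representation} is one of the form
\begin{displaymath}
M=\bigoplus_{\lambda} M_{\lambda} \otimes \bS_{\lambda}(\bV),
\end{displaymath}
where the $M_{\lambda}$ are super vector spaces and $\bS_{\lambda}$ is the Schur functor. These form a semisimple tensor category $\Rep^{\rm pol}(\gl)$; see \cite[\S 6.2]{LS} and \cite[\S 3.2]{CW}. The summand indexed by $\lambda$ has \defn{degree} $|\lambda|$. For a subspace $U \subset \bV$, we write $M(U) \subset M$ for the result of replacing $\bV$ by $U$. This operation is exact and compatible with tensor products.

A \defn{$\gl$-algebra} is a commutative algebra in $\Rep^{\rm pol}(\gl)$. It is a \defn{$\gl$-domain} if it is non-zero and the product of two non-zero subrepresentations is non-zero. A $\gl$-ideal is \defn{$\gl$-prime} if the quotient is a $\gl$-domain. It is \defn{generated in degree $\le D$} if it is generated by a subrepresentation concentrated in degrees $\le D$.

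A \defn{splitting} is a decomposition $\bV=U \oplus \bV'$, where $U=k^{r|r}$ and $\bV'$ is spanned by the remaining basis vectors. We put $\gl'=\gl(\bV')$, which is isomorphic to $\gl$. Restriction to $\gl'$ preserves polynomial representations and finite length. The part of $M$ of $\gl'$-degree~0 is $M(U)$. If $M$ is homogeneous of degree $d$, then its part of $\gl'$-degree $d$ is $M(\bV')$, and the other parts have smaller degree.

We use the following results of Laudone and Snowden.

\begin{proposition} \label{prop:LS}
Let $A$ be a $\gl$-algebra.
\begin{enumerate}
\item If $A$ is a $\gl$-domain, then a $\gl$-ideal consisting of nilpotent elements is zero.
\item If $A$ is a $\gl$-domain, then an even element that is not nilpotent is a non-zerodivisor.
\item If $A$ is finitely generated, then its $\gl$-radical ideals satisfy the ascending chain condition. In particular, each is the $\gl$-radical of a finitely generated ideal.
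\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from (A), and (c) is \cite[Corollary~1.3(d)]{LS}. For (b), suppose $xy=0$ with $x$ even and $y$ homogeneous. By property $(\mathrm{B}_1)$ of \cite[\S\S 4.4, 5.3, 6.2]{LS}, the subrepresentations generated by $x^n$ and $y$ have product zero for some $n$.
\end{proof}

\begin{lemma} \label{lem:disjoint}
Fix a splitting. Let $A$ be a $\gl$-algebra, $\fd$ a $\gl$-ideal, $Y$ a subrepresentation, and $x \in A(U)$ an even element. If $x \cdot Y(\bV') \subset \fd$ then $ZY \subset \fd$, where $Z$ is the subrepresentation generated by $x$.
\end{lemma}

\begin{proof}
This is essentially in \cite[\S 2]{Sn1}. The matrix units that kill $U$ also kill $x$, and $Y(\bV')$ generates $Y$ under them. Indeed, it suffices to check the latter for $Y=\bV^{\otimes n}$. A tensor $v_1 \otimes \cdots \otimes v_n$ of basis vectors is obtained, up to sign, by applying the matrix units $w_i \mapsto v_i$ to $w_1 \otimes \cdots \otimes w_n$, where the $w_i$ are distinct basis vectors of $\bV'$ different from all $v_j$. Thus $xY \subset \fd$. Finally, $\{x' \mid x'Y \subset \fd\}$ is $\gl$-stable by the Leibniz rule.
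\end{proof}

\subsection{A nilpotence bound}

The next proposition and its proof are due to Snowden \cite[\S 3]{Sn1}. We include the argument to record the form of the bound.

\begin{proposition} \label{prop:NH}
Let $H$ be a polynomial representation of finite length. There are finitely many even elements $z_i \in H$ and an integer $e \ge 1$ with the following property. If $H \to B$ is an equivariant map to a $\gl$-algebra, $n \ge 2$, and $z_i^n=0$ in $B$ for all $i$, then $H^{n^e}=0$ in $B$.
\end{proposition}

\begin{proof}
The property passes to finite direct sums, so we may assume that $H$ is simple of degree $d$. We induct on $d$. If $d=0$ then $H$ is one-dimensional and the claim is clear.

Let $d>0$, and take the splitting with $U=k^{1|1}$. Write $H=H(\bV') \oplus Y$, where $Y$ has $\gl'$-degrees $<d$. Use the elements $z_i$ provided by induction for $Y$. Then $Y^q=0$ in $B$, where $q$ is a fixed power of $n$. Hence every weight of $H^m \subset B$ has total less than $dq$ on $U$. Now $\bS_{\lambda}(\bV)$ has a weight equal to $\lambda_1$ on the even basis vector of $U$, and a weight equal to the number of rows $\ell(\lambda)$ on the odd one. So if $\lambda$ occurs in $H^m$ then
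\begin{displaymath}
dm=|\lambda| \le \lambda_1 \ell(\lambda) < d^2q^2.
\end{displaymath}
Thus $H^{dq^2}=0$, and $dq^2$ is at most a fixed power of $n$.
\end{proof}

\subsection{Points}

Let $E$ be pure and let $L/k$ be a field extension. Then $L \otimes \Sym(E)$ is a $\gl$-domain. Indeed, two non-zero subrepresentations contain non-zero elements involving disjoint sets of variables, and the product of these is non-zero.

\begin{definition}
An \defn{$E$-point} of a $\gl$-algebra $A$ is an equivariant algebra homomorphism $A \to L \otimes \Sym(E)$, for some $L$. For a $\gl$-ideal $\fa$, we let $\rad_E(\fa)$ be the intersection of the kernels of the $E$-points that kill $\fa$.
\end{definition}

These kernels are $\gl$-prime. Hence $\rad_{\gl}(\fa) \subset \rad_E(\fa)$, and $\fa \subset \rad_{\gl}(\fa')$ implies $\rad_E(\fa) \subset \rad_E(\fa')$. Enlarging $E$ can only shrink $\rad_E(\fa)$.

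\section{Generic freeness} \label{s:free}

Throughout this section, $A$ is a $\gl$-domain and $M$ is a finitely generated $A$-module in $\Rep^{\rm pol}(\gl)$.

\subsection{Freeness after localization}

\begin{proposition} \label{prop:free}
There exist a splitting, an even non-nilpotent element $h \in A(U)$, and a finite length polynomial $\gl'$-representation $G$ such that $M_h \cong A_h \otimes G$ as $\gl'$-equivariant $A_h$-modules.
\end{proposition}

\begin{proof}
Consider data consisting of a splitting, an element $h$ and a representation $G$ as in the statement, a decomposition $G=G' \oplus G''$, and an equivariant surjection $\pi \colon A_h \otimes G \to M_h$. We require that every element of $\ker(\pi)$ has only nilpotent coefficients along $G''$. Such data exist, with $G''=0$. Choose them so that the pair (top degree of $G'$, length of the top degree part of $G'$) is lexicographically minimal, where $G'=0$ counts as smallest.

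We claim that $G'=0$. Suppose not, and let $S$ be a simple summand of $G'$ of top degree $d$. Since $S$ cannot be moved into $G''$, some $v \in \ker(\pi)$, homogeneous for parity, has a non-nilpotent coefficient along $S$. We now use Draisma's elimination argument \cite{Dr}. Split $\bV'=U' \oplus \bV''$ so that $v \in (A_h \otimes G)(U')$. Write the $S$-component of $v$ as $\sum_i a_i \otimes s_i$, where the $s_i$ form a homogeneous basis of $S(U')$ and $a_1$ is not nilpotent. Note that $a_1$ is even.

The abelian subalgebra $\mathfrak{n}=\Hom(U',\bV'')$ of $\gl'$ raises the $\bV''$-degree by one. By the Cauchy formula, the action map
\begin{displaymath}
\Sym^d(\mathfrak{n}) \to \Hom(S(U'), S(\bV''))
\end{displaymath}
is surjective. Given a homogeneous $s \in S(\bV'')$, choose a homogeneous $w \in \Sym^d(\mathfrak{n})$ with $ws_1=s$ and $ws_i=0$ for $i>1$. Write $G=S(\bV'') \oplus \tilde{G}$, where $\tilde{G}$ is the sum of the other summands of $G$ and the parts of $S$ of $\bV''$-degree $<d$. A term of $wv$ lies along $S(\bV'')$ only if all $d$ factors of $w$ act on some $s_i$. Therefore
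\begin{displaymath}
wv \in \pm a_1 \otimes s + A_h \otimes \tilde{G}.
\end{displaymath}
As $wv \in \ker(\pi)$, we see that $\tilde{G}$ generates $M_h[1/a_1]$. We obtain new data for the splitting $(U \oplus U') \oplus \bV''$, with the same $G''$. In the new $G'$, the degree $d$ part has smaller length and there is nothing of higher degree. This contradiction proves the claim.

Let $\fc \subset A_h$ be the ideal generated by all coefficients of elements of $\ker(\pi)$. By the claim, it consists of nilpotent elements. The whole Lie superalgebra $\gl$ acts on $A_h$ and $M_h$, by the quotient rule, and we now show that it preserves $\fc$. Let $\{g_i\}$ be a homogeneous basis of $G$, let $\xi \in \gl$ be homogeneous, and write $\xi \pi(g_i)=\sum_j b_{ij} \pi(g_j)$. Applying $\xi$ to a homogeneous relation $\sum_i a_i \pi(g_i)=0$ gives a relation with coefficients $\xi a_j + \sum_i \pm a_i b_{ij}$. Thus $\xi a_j \in \fc$, as required. Proposition~\ref{prop:LS}(a,b) now gives $\fc \cap A=0$, so $\fc=0$ and $\pi$ is an isomorphism.
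\end{proof}

\subsection{A stable open set}

Odd elements of $\gl$ do not preserve nilpotence, so it is not automatic that freeness spreads from $h$ to the representation it generates. We get around this with a linear condition, in the manner of Elkik \cite{El}.

\begin{proposition} \label{prop:open}
There is a non-zero finite length subrepresentation $H \subset A$ such that $M_z$ is a projective $A_z$-module for every even $z \in H$.
\end{proposition}

\begin{proof}
Choose an equivariant surjection $p \colon F=A \otimes W \to M$ with $W$ of finite length. Let $\mathfrak{s}$ be the span of the homogeneous $z \in A$ for which there is an $A$-linear map $\sigma \colon M \to F$, of the same parity as $z$, with $p\sigma=z \cdot \mathrm{id}$. For homogeneous $\xi \in \gl$, the supercommutator $[\xi,\sigma]$ is $A$-linear, and $p[\xi,\sigma]=(\xi z) \cdot \mathrm{id}$. Thus $\mathfrak{s}$ is a subrepresentation. If $z \in \mathfrak{s}$ is even then $M_z$ is a summand of $F_z$. It remains to show $\mathfrak{s} \ne 0$.

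By Proposition~\ref{prop:free} and semisimplicity, $F_h \to M_h$ has a $\gl'$-equivariant $A_h$-linear section $\sigma$. We have $F \subset F_h$ by Proposition~\ref{prop:LS}(b). Since $M$ is generated by finitely many elements under $A$ and $\gl'$, some $h^i \sigma$ defines a map $M \to F$. For the same reason, the map $p \circ h^i\sigma - h^i \cdot \mathrm{id}$, which vanishes after inverting $h$, is killed by some $h^j$. Thus $h^{i+j} \in \mathfrak{s}$.
\end{proof}

\section{Retractions} \label{s:retract}

\subsection{Setup}

To obtain uniform constants, we work in families. Let $P$ be a finite length polynomial representation, let $K$ be a finitely generated ordinary commutative $k$-algebra, and put $R=K \otimes \Sym(P)$. For a $k$-algebra homomorphism $t \colon K \to k$, a subscript $t$ denotes the image of an element or ideal in $R_t=\Sym(P)$.

In this section, $K$ is a domain and $\fp$ is a $\gl$-prime of $R$ with $\fp \cap K=0$. We fix an even element $z \in R$ and put $B=(R/\fp)_z$. We assume that
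\begin{equation} \label{eq:proj}
\text{$\Omega_{B/K}$ is a projective $B$-module.}
\end{equation}
Choose a splitting with $z \in R(U)$, and put $I=\fp(U)$, an ideal of the noetherian superalgebra $R(U)$. Write $P=P(U) \oplus P_+$, where $P_+$ is the part of positive $\gl'$-degree. Thus $R=R(U) \otimes \Sym(P_+)$.

\subsection{The construction}

We use an endomorphism $\rho$ for the infinitely many variables $P_+$, and a derivation $\theta$ for the finitely many variables $P(U)$.

\begin{lemma} \label{lem:rho}
There is a $\gl'$-equivariant $R(U)_z$-algebra endomorphism $\rho$ of $R_z$ such that $\rho(\fp) \subset IR_z$, and $\rho(x)-x \in \fp_z$ for all $x \in P_+$.
\end{lemma}

\begin{proof}
Grade $B$ by $\gl'$-degree, and put $Q=B_+/B_+^2$. We have
\begin{displaymath}
B_0 \otimes_B \Omega_{B/K} = \Omega_{B_0/K} \oplus Q,
\end{displaymath}
so both summands are projective $B_0$-modules. The multiplicity spaces $Q_{\lambda}$ are then projective as well, and so $Q$ is projective among $B_0$-modules in $\Rep^{\rm pol}(\gl')$. Choose an equivariant $B_0$-linear section $Q \to B_+$. It induces a surjection $C=\Sym_{B_0}(Q) \to B$, which we claim is an isomorphism.

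The graded map $B \otimes_{B_0} (\Omega_{B_0/K} \oplus Q) \to \Omega_{B/K}$ is an isomorphism modulo $B_+$. By graded Nakayama it is surjective. It then splits by \eqref{eq:proj}, and Nakayama shows that its kernel vanishes. Hence $B \otimes_{B_0} Q \cong \Omega_{B/B_0}$. Suppose that $g \ne 0$ is a homogeneous element of $\ker(C \to B)$ of least degree $j$; we have $j>0$. Since $Q$ lives in positive degrees, the map
\begin{displaymath}
\Omega_{C/B_0}=C \otimes_{B_0} Q \to B \otimes_{B_0} Q = \Omega_{B/B_0}
\end{displaymath}
is injective in degree $j$. Thus $dg=0$. Applying the Euler derivation gives $jg=0$, a contradiction. This proves the claim.

Since $B=\Sym_{B_0}(Q)$ with $Q$ projective, the surjection $R_z/IR_z=B_0 \otimes \Sym(P_+) \to B$ has an equivariant $B_0$-algebra section. Lift the composite $P_+ \to B \to R_z/IR_z$ to an equivariant map $P_+ \to R_z$, and let $\rho$ be the $R(U)_z$-algebra endomorphism it defines. Modulo $\fp_z$ it is the identity, and modulo $IR_z$ it factors through $B$.
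\end{proof}

\begin{lemma} \label{lem:theta}
There exist a non-zero $\delta \in K$, an integer $a \ge 0$, and an even $K$-linear derivation $\theta$ of $R_{\delta z}$ such that $\theta(R_{\delta}) \subset z^{-a}IR_{\delta}$, and $\theta(g)-g \in z^{-a}I^2R_{\delta}$ for all $g \in IR_{\delta}$.
\end{lemma}

\begin{proof}
Let $F$ be the fraction field of $K$, and put $T=F \otimes_K R(U)_z$ and $I'=IT$. By the previous proof, $\Omega_{(T/I')/F}$ is projective. We claim that the conormal map $I'/I'^2 \to \Omega_{T/F} \otimes_T T/I'$ is injective. This is the standard smoothness criterion in characteristic~0 (compare \cite[\S 6]{MZ}), and we recall the argument.

Extend scalars to $\overline{F}$ and complete at a maximal ideal containing $I'$. We can choose even and odd coordinates $u,v$ so that the completion of $I'$ is generated by the $v$'s and an ideal $I'' \subset (u)^2$ of $\overline{F}[\![u]\!]$. The $du$'s minimally generate the completed module of differentials of the quotient. This module is free, so they form a basis. Hence $I''$ is closed under partial derivatives. Considering an element of least order gives $I''=0$, and the claim follows.

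The conormal map has projective cokernel, so it has an even left inverse. Since $\Omega_{T/F}$ is free, this lifts to a map $\Omega_{T/F} \to I'$. We obtain an even derivation $\theta \colon T \to I'$ inducing the identity on $I'/I'^2$. Choose $\delta$ and $a$ so that the required containments hold for a basis of $P(U)$ and for a finite generating set of $I$, and extend $\theta$ by $\theta(P_+)=0$. The Leibniz rule gives the containments in general.
\end{proof}

\subsection{The local estimate}

\begin{proposition} \label{prop:local}
There exist a non-zero $\delta \in K$, a finitely generated $\gl$-ideal $J \subset \fp$, and a pure representation $E$ such that the following holds for all sufficiently large integers $c$ and $s$. Let $t \colon K \to k$ satisfy $t(\delta) \ne 0$, let $D \ge 1$, and let $Y \subset \rad_E(\fp_t)$ be a subrepresentation concentrated in degrees $\le D$. Then, with $m=sD$, we have
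\begin{displaymath}
z_t^{2cm} \cdot Y(\bV')^s \subset J_t \cdot (J_t+z_t^c R_t)^{2m-1}.
\end{displaymath}
\end{proposition}

\begin{proof}
Take $\rho$, $\theta$, $\delta$, and $a$ from the two lemmas. As $P_+$ has finite length over $\gl'$, after increasing $a$ there is a finitely generated $\gl$-ideal $J$ with $I \subset J \subset \fp$ and $\rho(x)-x \in z^{-a}J$ for all $x \in P_+$. Let $E$ be $P_+$, regarded as a representation of $\gl$ through $\bV \cong \bV'$.

The ideals $I_t$ are generated by polynomials of bounded degree in a fixed finite set of variables. So for all large $s$ we have $\rad(I_t)^s \subset I_t$ for every $t$. Indeed, this holds modulo the odd variables by the classical effective Nullstellensatz \cite{Ko}, and the odd variables generate a nilpotent ideal. Let $c$ be at least $2a+2$, and larger than the number of odd variables of $R(U)$.

We now specialize at $t$ and drop it from the notation. If $z$ is nilpotent then $z^c=0$, and there is nothing to prove. Otherwise $z$ is a non-zerodivisor of the polynomial superalgebra $R$, so $R \subset R_z$. Fix $f \in Y(\bV')^s$.

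\textit{Step 1: applying $\rho$.} Let $\fq$ be a prime of $R(U)$ containing $I$ but not $z$, with residue field $\kappa(\fq)$. The composite
\begin{displaymath}
R \cong R(\bV') \subset R_z \xrightarrow{\ \rho\ } R_z \to \kappa(\fq) \otimes \Sym(P_+)
\end{displaymath}
is an $E$-point killing $\fp$, so it kills $Y$. An element $y \in Y(\bV')$ is a polynomial of degree $\le D$ in $P_+$ over $R(U)$. Thus $z^{aD}\rho(y)$ lies in $R$, and its coefficients lie in every such $\fq$. It follows that $z^{aD+1}\rho(y) \in \rad(I)R$. Multiplying $s$ such elements, we find
\begin{equation} \label{eq:f1}
f_1:=\rho(f) \in z^{-(a+1)m} IR.
\end{equation}
Put $\Lambda=z^{-a}J+z^{-2a-2}IR$ and $\Lambda_i=\Lambda+\Lambda^2+\cdots+\Lambda^i$. These are $R$-submodules of $R_z$. Since $f$ has degree $\le m$ in $P_+$ and $\rho(x)-x \in \Lambda$ for $x \in P_+$, we have $f_1-f \in \Lambda_m$.

\textit{Step 2: applying $\theta$.} Lemma~\ref{lem:theta} and the Leibniz rule give
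\begin{equation} \label{eq:theta}
(\theta-j)(z^{-i}I^jR) \subset z^{-i-a-1}I^{j+1}R \qquad (i,j \ge 0).
\end{equation}
The case $j=0$ shows that $\theta$ maps $R$ and $z^{-a}J$ into $\Lambda$. The case $j=1$ shows that it maps $z^{-2a-2}IR$ into $\Lambda+\Lambda^2$. Hence $\theta(R+\Lambda_i) \subset \Lambda_{i+1}$ for all $i$. Put
\begin{displaymath}
f_2=\Big(1-\frac{\theta}{m-1}\Big) \cdots \Big(1-\frac{\theta}{2}\Big)\Big(1-\frac{\theta}{1}\Big) f_1.
\end{displaymath}
Since $f_1 \in R+\Lambda_m$, we have $f_2-f_1 \in \Lambda_{2m}$. On the other hand, \eqref{eq:f1} and \eqref{eq:theta} give
\begin{displaymath}
f_2 \in z^{-(a+1)(2m-1)}I^mR \subset \Lambda^m.
\end{displaymath}
We conclude that $f \in \Lambda_{2m}$. As $\Lambda \subset z^{-c}J$, multiplying by $z^{2cm}$ gives the result.
\end{proof}

\section{The polynomial case} \label{s:global}

We keep the notation $R=K \otimes \Sym(P)$, where now $K$ need not be a domain.

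\subsection{The inductive step}

\begin{proposition} \label{prop:step}
Let $\fp$ be a $\gl$-prime of $R$. There exist finitely generated $\gl$-ideals $J \subset \fc$ with $\rad_{\gl}(J)=\fp$ and $\fc \not\subset \fp$, a pure representation $E$, and integers $s,e \ge 1$ such that
\begin{displaymath}
\fb^s \fc_t^{\ell} \subset J_t \fc_t^{\ell-1}
\end{displaymath}
for all $t$, all $D \ge 2$, all $\ell \ge D^e$, and all $\gl$-ideals $\fb \subset \rad_E(\fp_t)$ generated in degree $\le D$.
\end{proposition}

\begin{proof}
We may replace $K$ by the domain $K/(\fp \cap K)$. Indeed, the inverse images of $J$ and $\fc$ are finitely generated, and they specialize to the unit ideal at any $t$ that does not kill $\fp \cap K$.

Apply Proposition~\ref{prop:open} to the module $\Omega_{(R/\fp)/K}$, and lift the resulting representation to a finite length subrepresentation $H \subset R$. Then $H \not\subset \fp$, and \eqref{eq:proj} holds for every even $z \in H$. Let $z_i$ and $e_0$ be the elements and the exponent that Proposition~\ref{prop:NH} attaches to $H$. Apply Proposition~\ref{prop:local} to each $z_i$. Taking products and sums, we may use the same $\delta$, $J$, $E$, $c$, and $s$ for all $i$. By Proposition~\ref{prop:LS}(c), we may enlarge $J$ so that $\rad_{\gl}(J)=\fp$. Put
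\begin{displaymath}
\fc=J+\delta H^cR.
\end{displaymath}
Since $\fp$ is $\gl$-prime, $\fc \not\subset \fp$. Choose $e$ such that $D^e \ge (2csD)^{e_0}$ for all $D \ge 2$.

If $t(\delta)=0$ then $\fc_t=J_t$, and the containment is clear. Suppose $t(\delta) \ne 0$, so that $\fc_t=J_t+H_t^cR_t$. Put $m=sD$. Let $Z \subset \Sym^{2cm}(H)$ be the subrepresentation generated by the $z_i^{2cm}$, and let $Z_t$ be its image in $R_t$. Proposition~\ref{prop:local} and Lemma~\ref{lem:disjoint} give
\begin{displaymath}
Z_t \fb^s \subset J_t \fc_t^{2m-1}.
\end{displaymath}
We have $\ell \ge (2cm)^{e_0}$. Applying Proposition~\ref{prop:NH} to the graded algebra $\Sym(H)/(Z)$, we find $\Sym^{c\ell}(H)=Z \cdot \Sym^{c(\ell-2m)}(H)$. Hence $H_t^{c\ell} \fb^s \subset J_t\fc_t^{\ell-1}$. The result follows, since $\fc_t^{\ell}=H_t^{c\ell}R_t+J_t\fc_t^{\ell-1}$.
\end{proof}

\subsection{The bound in families}

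\begin{theorem} \label{thm:family}
Let $\fa$ be a $\gl$-ideal of $R$. There exist an integer $N$ and a pure representation $E$ such that
\begin{displaymath}
\fb^{Nn+D^N} \subset \fa_t^n
\end{displaymath}
for all $t$, all $n \ge 1$, all $D \ge 2$, and all $\gl$-ideals $\fb \subset \rad_E(\fa_t)$ generated in degree $\le D$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:LS}(c), we may assume that the theorem holds for every ideal whose $\gl$-radical strictly contains $\fp=\rad_{\gl}(\fa)$. If $\fp=R$ then $\fa=R$, so assume $\fp \ne R$.

First suppose that $\fp$ is not $\gl$-prime. There are then finitely generated $\gl$-ideals $\fa_1,\fa_2 \not\subset \fp$ with $\fa_1\fa_2 \subset \fp$. Adding to each a finitely generated ideal with $\gl$-radical $\fp$, we may assume that both have $\gl$-radical strictly containing $\fp$. Choose $N'$ and $E$ that work for both, and $u$ with $(\fa_1\fa_2)^u \subset \fa$. As $\rad_E(\fa_t) \subset \rad_E(\fa_{i,t})$ for $i=1,2$, we obtain
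\begin{displaymath}
\fb^{2(N'un+D^{N'})} \subset \fa_{1,t}^{un} \fa_{2,t}^{un} \subset \fa_t^n.
\end{displaymath}

Now suppose that $\fp$ is $\gl$-prime. Take $J$, $\fc$, $E$, $s$, and $e$ from Proposition~\ref{prop:step}, and choose $u$ with $J^u \subset \fa$. The theorem holds for $\fc$, with some constant $N'$; enlarge $E$ so that it works for $\fc$ too. We have $\rad_E(\fa_t)=\rad_E(\fp_t) \subset \rad_E(\fc_t)$. Applying Proposition~\ref{prop:step} a total of $un$ times gives
\begin{displaymath}
\fb^{sun} \fc_t^{D^e+un} \subset J_t^{un} \subset \fa_t^n.
\end{displaymath}
By the theorem for $\fc$, it follows that $\fb^j \subset \fa_t^n$ for $j=sun+N'(D^e+un)+D^{N'}$.

In both cases, the exponent is at most $Nn+D^N$ for an $N$ independent of $t$, $n$, $D$, and $\fb$.
\end{proof}

\begin{corollary} \label{cor:uniform}
Let $\fa_0$ be a $\gl$-ideal of $\Sym(P)$, and let $W \subset \Sym(P)$ be a finite length subrepresentation. There exist $N$ and a pure $E$ such that the following hold for every ideal $\fa$ generated by $\fa_0$ and a subrepresentation of $W$.
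\begin{enumerate}
\item We have $\fb^{Nn+D^N} \subset \fa^n$ for all $n \ge 1$, all $D \ge 2$, and all $\gl$-ideals $\fb \subset \rad_E(\fa)$ generated in degree $\le D$.
\item We have $\rad_E(\fa)=\rad_{\gl}(\fa)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be the ring of polynomial functions on the finite dimensional space $\End_{\gl}(W)$ of even equivariant endomorphisms. Apply the theorem to the ideal of $R$ generated by $\fa_0$ and the image of the universal endomorphism $W \to K \otimes W$. Every subrepresentation of $W$ is the image of an endomorphism, so (a) follows. Since $\rad_E(\fa)$ is a union of ideals generated in bounded degree, (a) implies (b).
\end{proof}

\subsection{Proof of Theorem~\ref{primethm}}

We have seen that kernels of $E$-points are $\gl$-prime. For the converse, write $A=\Sym(X)/\fa_0$. Let $\fa$ be a $\gl$-ideal of $\Sym(X)$, and suppose that $\rad_E(\fa)=\rad_{\gl}(\fa)$.

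Since $E$ is pure, $\Hom_{\gl}(X,\Sym(E))$ is finite dimensional. The $E$-points killing $\fa$ are the field-valued points of a closed subscheme of this affine space. The kernel of an $E$-point depends only on the underlying point of the scheme, and it grows under specialization. Thus $\rad_{\gl}(\fa)$ is the intersection of the kernels at the finitely many generic points. Every $\gl$-prime minimal over $\fa$ contains one of these kernels, and so equals it.

By Corollary~\ref{cor:uniform}(b) with $W=0$, a suitable $E$ exists for any single ideal $\fa$, in particular for a $\gl$-prime. Taking $W=\Sym^{\le d}(X)$ gives the uniform statement. \qed

\section{Algebraic representations} \label{s:alg}

\subsection{General remarks}

Let $\fG=\gl \times \gl$, with standard representations $\bV_1$ and $\bV_2$. A polynomial representation of $\fG$ can be restricted to $\gl$ in two ways. Along the \defn{diagonal}, it is a polynomial representation, and its degree is the total degree. Along the \defn{twisted diagonal}, where $\bV_2$ becomes the restricted dual of $\bV$, it is an algebraic representation. Both restrictions preserve finite length.

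Let $S=\Sym(\bV_1 \otimes \bV_2)$, and let $S \to k$ be evaluation at the standard pairing. For an $S$-module $M$ in $\Rep^{\rm pol}(\fG)$, put $\Phi(M)=k \otimes_S M$, a representation of the twisted diagonal. Call $M$ \defn{torsion} if each finite length subrepresentation is killed by a non-zero subrepresentation of $S$. We use the following fact from \cite[\S 6.3]{LS}, whose non-super form is proved in \cite[\S 3]{NSS}:
\begin{itemize}
\item[(Gen)] The functor $\Phi$ is exact, and it induces an equivalence from the category of $S$-modules modulo torsion modules to $\Rep^{\rm alg}(\gl)$.
\end{itemize}

\subsection{Two lemmas}

We first lift subrepresentations through $\Phi$ with a polynomial loss in degree.

\begin{lemma} \label{lem:lift}
Let $W$ be a finite length polynomial representation of $\fG$ in degrees $\le D$, and let $Y \subset W$ be stable under the twisted diagonal. Then $Y$ is the image, under $S \otimes W \to W$, of a $\fG$-subrepresentation in degrees $\le D':=4D^2+D$.
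\end{lemma}

\begin{proof}
By (Gen), we have $Y=\Phi(M)$ for a submodule $M \subset S \otimes W$ whose quotient has no non-zero torsion submodule. We must show that $M/SM_{\le D'}$ is torsion. We may treat separately the summands with even and with odd multiplicity spaces. The statement then concerns ordinary polynomial functors, so we may evaluate on $V=k^{\infty}$ in place of $\bV$. We keep the same notation there. By (Gen), $M$ is the largest submodule whose image lies in $Y=\Phi(M)$.

Enlarging $W$, we may assume that it is a finite sum of representations $V^{\otimes i} \otimes V^{\otimes j}$ with $i+j \le D$. Under the twisted diagonal $\GL_{\infty}$, these are the mixed tensor powers $V^{\otimes i} \otimes V_*^{\otimes j}$. Mixed tensor powers are injective algebraic representations, and every simple constituent of $W$ embeds in one with $i+j \le D$ \cite{DPS,SS2}. Thus $Y$ is the kernel of a map $W \to W'$, where $W'$ is a sum of the same kind.

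\textit{Step 1: generators for $Y$.} We use a coinvariant argument from \cite{CEF}. Let $W_m$ be the span of the basis tensors with all indices $\le m$. It is the space of invariants under the permutations of the indices $>m$. So $Y_m=Y \cap W_m$ is the kernel of $W_m \to W'_m$. Let $\Sigma_m \subset \mathfrak{S}_m$ be the symmetric group on $\{D+1,\ldots,m\}$. For $m \ge 2D$, the map on coinvariants $(W_{2D})_{\Sigma_{2D}} \to (W_m)_{\Sigma_m}$ is an isomorphism, as one sees by listing orbits of index tuples. The same holds for $W'$, and hence for $Y$, since taking coinvariants is exact.

It follows that the quotient of $Y_m$ by the $\mathfrak{S}_m$-span of $Y_{2D}$ has no $\Sigma_m$-invariants. By semisimplicity it is also a quotient of $W_m$, which is generated by the $\Sigma_m$-invariant vectors in $W_D$. So this quotient is zero, and $Y_{2D}$ generates $Y$.

\textit{Step 2: lifting the generators.} Put $n=2D$, and let $y \in Y_n$. Regard elements of $S \otimes W$ as $W$-valued polynomial functions of a matrix $q$. Then $\Phi$ is evaluation at the identity matrix, and $\gamma=(\gamma_1,\gamma_2)$ acts by $(\gamma f)(q)=\gamma \cdot f(\gamma_1^T q \gamma_2)$. Let $q_n$ be the upper left $n \times n$ block of $q$, and put
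\begin{displaymath}
\tilde{y}(q)=\det(q_n)^D \cdot (1,q_n^{-1})y.
\end{displaymath}
This is a polynomial of degree $\le nD$ in $q$. So $\tilde{y}$ lies in degrees $\le 2nD+D=D'$, and $\tilde{y}(1)=y$.

Let $\gamma \in \GL_m \times \GL_m$ with $m \ge n$, put $q=\gamma_1^T\gamma_2$, and suppose that $q_n$ is invertible. Then $(\gamma\tilde{y})(1)$ is a scalar multiple of $(\alpha,\beta)y$, where $\alpha=\gamma_1|_{k^n}$ and $\beta=\gamma_2|_{k^n} \circ q_n^{-1}$. We have $\alpha^T\beta=1$. Complete the columns of $\alpha$ by a basis of $\ker(\beta^T)$ to a matrix $g \in \GL_m$. Then $(g,g^{-T})$ restricts to $(\alpha,\beta)$, and so $(\gamma\tilde{y})(1) \in Y$. By density this holds for all $\gamma$. Therefore $\tilde{y} \in M$. The image of $M_{\le D'}$ thus contains $Y_{2D}$, and equals $Y$ by Step~1. By (Gen), $M/SM_{\le D'}$ is torsion.
\end{proof}

The next lemma lets us discard torsion uniformly. We regard $S$ as a $\gl$-algebra through the diagonal.

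\begin{lemma} \label{lem:torsion}
Let $E$ be pure. There is a non-zero finite length $\fG$-subrepresentation $T_0 \subset S$ such that any $E$-point of $S$ killing a non-zero $\fG$-subrepresentation also kills $T_0$.
\end{lemma}

\begin{proof}
Let $E_i$ be the degree $i$ part of $E$, and write $E_1=k^{p|q} \otimes \bV$. Let $\lambda$ be the rectangle with $p+1$ rows and $q+1$ columns, and let $T_0=\bS_{\lambda}(\bV_1) \otimes \bS_{\lambda}(\bV_2) \subset S$.

Suppose that $\phi \colon S \to L \otimes \Sym(E)$ kills a $\fG$-subrepresentation $T \ne 0$. It maps $\bV \otimes \bV$ to $L \otimes (E_2 \oplus \Sym^2 E_1)$. If the first component is non-zero, then composing $\phi$ with a projection shows that $T$ dies under the natural map from $S$ to $\Sym(\Sym^2 \bV)$ or to $\Sym(\bigwedge^2 \bV)$. Evaluate on $k^{2n}$. We find that $T(k^{2n})$ is a $(\GL_{2n} \times \GL_{2n})$-stable space of functions on matrices that vanish at an invertible matrix. So $T(k^{2n})=0$ for all $n$, a contradiction.

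Thus $\phi$ lands in $L \otimes \Sym(E_1)$. By the Cauchy formula and the hook condition \cite[\S 3.2]{CW}, no partition occurring there contains $\lambda$. Every partition occurring in $T_0$ under the diagonal contains $\lambda$. Hence $\phi(T_0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

For each $\fg$ in \eqref{eq:lie}, there is an embedding $\gl \to \fg$ along which algebraic representations of finite length restrict to algebraic representations of finite length \cite[\S\S 6.4--6.6]{LS}. Restriction preserves the hypotheses of the theorem and does not change the conclusion. We may therefore assume $\fg=\gl$.

We prove the following statement, which contains both (a) and (b): given a $\gl$-ideal $\fa_0$ and an integer $d$, one $N$ works for all ideals $\fa$ generated by $\fa_0$ and a subrepresentation of $A_{\le d}$. By (Gen), $X$ is a quotient of a finite length polynomial $\fG$-representation $P$, restricted along the twisted diagonal. Taking inverse images of $\fa_0$ and of the generating subrepresentations, we may assume that $A=\Sym(P)$ and $X=P$. Say that $P$ lies in degrees $\le p$.

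Put $\tilde{A}=S \otimes A$, so that $\Phi(\tilde{A})=A$. By (Gen), there is a $\fG$-ideal $\tilde{\fa}_0$ of $\tilde{A}$ with image $\fa_0$. Let $W$ be the part of $S \otimes A_{\le d}$ in degrees $\le 4(pd)^2+pd$, which has finite length. Through the diagonal, $\tilde{A}$ is the symmetric algebra on a finite length polynomial representation of $\gl$. Let $N'$ and $E$ be given by Corollary~\ref{cor:uniform} for $\tilde{\fa}_0$ and $W$, and let $T_0$ be given by Lemma~\ref{lem:torsion}. None of these depends on $\fa$.

Now let $\fa$ be as above, and let $\fb \subset \rad(\fa)$ be generated in $X$-degree $\le D$. By Lemma~\ref{lem:lift}, $\fa$ is the image of an ideal $\tilde{\fa}$ generated by $\tilde{\fa}_0$ and a $\fG$-subrepresentation of $W$. Likewise, $\fb$ is the image of a finitely generated $\fG$-ideal $\tilde{\fb}$ generated in degree $\le 4(pD)^2+pD$.

By (A), we have $\fb^u \subset \fa$ for some $u$. So $\Phi$ kills $(\tilde{\fb}^u+\tilde{\fa})/\tilde{\fa}$, and this module is torsion. Hence $T\tilde{\fb}^u \subset \tilde{\fa}$ for a non-zero $\fG$-subrepresentation $T \subset S$. An $E$-point of $\tilde{A}$ killing $\tilde{\fa}$ has $\gl$-prime kernel, so it kills $T$ or $\tilde{\fb}$. In either case it kills $T_0\tilde{\fb}$, by Lemma~\ref{lem:torsion}. Thus
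\begin{displaymath}
T_0\tilde{\fb} \subset \rad_E(\tilde{\fa}).
\end{displaymath}
The ideal $T_0\tilde{\fb}$ is generated in degree $\le D^v$, for some $v \ge 1$ depending only on $p$ and $T_0$. Corollary~\ref{cor:uniform}(a) now gives
\begin{displaymath}
(T_0\tilde{\fb})^{N'n+D^{vN'}} \subset \tilde{\fa}^n.
\end{displaymath}
Finally, take images in $A$. Since $S/T_0S$ is torsion, $T_0$ maps onto $k$, so the image of $T_0\tilde{\fb}$ is $\fb$. The theorem follows, with $N=vN'$. \qed

\end{document}
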